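\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eee}{{\rm e}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\emph{#1}}\ }

\begin{document}

\title{Random greedy edge colouring against an adaptive adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The random greedy rule for online edge colouring gives each arriving edge a uniformly random colour among those that are free at both its ends. We study this rule when the graph, with $n$ vertices and maximum degree $\Delta$, is built by an \emph{adaptive} adversary, so that graph and colouring co-evolve. We prove that for $\log n\ll\Delta\le n^{o(1)}$ there is a \emph{sharp threshold} at $\frac{\eee}{\eee-1}\Delta$ colours. Above the threshold the rule succeeds as soon as $\Delta\gg\log n$. Below it, an adversary with polynomially many vertices forces order $\Delta$ uncoloured edges at a single vertex, which confirms a prediction that Blikstad, Svensson, Vintan and Wajc made on the basis of experiments. We also prove that $(1+\eps)\Delta$ colours suffice when $n\le\Delta^{21/20}$, which extends a theorem of Dudeja, Goswami and Saks from linear to polynomial $n$. The proofs adapt the method of \emph{mimicking processes}, introduced by Baldassarri, Braunsteins, den Hollander and Mandjes for co-evolutionary voter models.
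\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

In online edge colouring, the edges of a graph with $n$ vertices and maximum degree $\Delta$ arrive one at a time. Each must at once receive a colour that differs from those of the adjacent edges. Any greedy rule manages with $2\Delta-1$ colours, whereas offline $\Delta+1$ colours are enough. Bar-Noy, Motwani and Naor \cite{BMN92} showed that $2\Delta-1$ cannot be beaten when $\Delta$ is very small compared to $n$. For $\Delta\gg\log n$ they proposed the \emph{random greedy} rule: fix a palette, and colour each edge uniformly at random with one of the colours that it is still allowed to take.

Other algorithms have since been designed and analysed. Against an \emph{oblivious} adversary, who fixes the input in advance, $(\frac{\eee}{\eee-1}+o(1))\Delta$ colours were achieved in \cite{KLSST22} and $(1+o(1))\Delta$ colours in \cite{BSVW24}. The latter bound was extended in \cite{BSVW25} to an \emph{adaptive} adversary, who chooses each edge after seeing the colours of the earlier ones. These algorithms are built so that the dependence between their decisions can be controlled.

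Random greedy has no such safeguard, and has proved hard to analyse. Dudeja, Goswami and Saks \cite{DGS25} record an earlier analysis for fixed trees, and prove that $(1+\eps)\Delta$ colours suffice in two further cases: when the edges arrive in random order, and when the adversary is adaptive but $n=O(\Delta)$. Their Section 7 sharpens this slightly and discusses how the density assumption might be relaxed. In the other direction, Blikstad, Svensson, Vintan and Wajc \cite[Appendix A.3]{BSVW25} observed that an adaptive adversary seems able to amplify a bias between the colours. Their experiments suggest that at least $\frac{\eee}{\eee-1}\Delta$ colours are then needed, but they stress that their argument is not a proof. This leaves the following question: \emph{how many colours does random greedy need against an adaptive adversary when $\Delta\gg\log n$?} We are not aware of a proof that even $1.99\Delta$ colours suffice in this setting.

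In the present paper we show that the answer is $(\frac{\eee}{\eee-1}+o(1))\Delta$. We regard the game as a \emph{co-evolutionary network}: the free colours at the vertices determine the colours of the edges, and these in turn determine both the free colours and the next edges. For voter models with such a two-way feedback, Baldassarri, Braunsteins, den Hollander and Mandjes \cite{BBHM24} introduced the idea of coupling the true process to a \emph{mimicking process}, in which the influence of the many neighbours of a vertex is replaced by what the law of large numbers predicts (see also \cite{BBHM26}). We use this idea for the upper bounds as well as for the lower bound.

\subsection{General strategy}

In \cite{BBHM24} the discrepancy between the two processes is controlled by a Gronwall argument over a bounded time horizon. Here each vertex has a bounded horizon of its own, but the adversary can arrange the vertices in arbitrarily many generations, and the discrepancy may grow from each generation to the next. The threshold is the point at which it begins to do so. We proceed in four steps.

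\step{Step 1: Remove the feedback.}
If every vertex discarded uniformly random free colours, regardless of its neighbours, then the normalised indicator of its free set would be a martingale. Along the true run we construct a mimicking process $W_v$ with this property, by dividing out the influence of the neighbours. The same kind of rescaling drives the algorithms of \cite{BSVW24,BSVW25}. For us it is only a tool in the analysis.

\step{Step 2: Prove a law of large numbers at every vertex.}
The mimicking processes of different vertices are almost orthogonal as functions of the colour. This requires a union bound over \emph{pairs} of vertices only. It implies a law of large numbers for \emph{every} large set of vertices, and hence for every neighbourhood that the adversary may select.

\step{Step 3: Contract the discrepancy.}
The discrepancy at a vertex is an explicit function of the average state of its neighbours. For large palettes we iterate this relation, starting from the worst case, in the spirit of the tree recursions of \cite{KLSST22}. For dense graphs we use instead that the total discrepancy is almost non-increasing.

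\step{Step 4: Let the adversary enforce a one-way feedback.}
For the lower bound we follow the suggestion of \cite{BSVW25} to start from selected stars and to pass a bias on through successive generations. We choose the neighbours at random, with weights that cancel the normalisation in the colouring rule. The run can then be coupled to a sequence of independent urns, in which the bias grows geometrically.

\subsection{Key definitions}

The vertex set is $[n]=\{1,\ldots,n\}$ with $n\ge2$, and the palette is $[q]$. A colour is \emph{free} at $v$ when no edge at $v$ carries it, and $F_v$ denotes the current set of free colours. In each turn the adversary, who knows the entire past and may use randomness, either stops or presents a new edge $uv$. The graph must remain simple, with degrees at most $\Delta$. The edge receives a uniformly random colour from $F_u\cap F_v$, and is left uncoloured when this set is empty. The rule \emph{succeeds} when no edge is left uncoloured.

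For functions on $[q]$ we put $\ip{\phi}{\psi}=q^{-1}\sum_c\phi(c)\psi(c)$, and the norms $\|\cdot\|_1$, $\|\cdot\|_2$ are normalised in the same way. Products and inequalities of functions are pointwise. Let
\[
X_v=\mathbf 1_{F_v},\qquad \ell_v=1-\frac{\deg v}{q},\qquad Z_v=\frac{X_v}{\ell_v},\qquad \gamma_{uv}=\ip{Z_u}{Z_v}-1 .
\]
As long as all edges are coloured, we have $\ip{Z_v}{1}=1$ and
\begin{equation}\label{eq:inter}
|F_u\cap F_v|=q\,\ell_u\ell_v(1+\gamma_{uv}),\qquad \gamma_{uv}=\ip{Z_u-1}{Z_v-1}.
\end{equation}
Quantities attached to $v$ change only when an edge at $v$ arrives. A \emph{state} of $v$ is their value at one of the degrees that $v$ passes through. When we combine states of different vertices, these need not occur at the same time.

The ratio $q/\Delta$ is compared with a fixed number $r>1$, and $q$ is large in terms of $r$. The letter $K$ and the symbol $O(\cdot)$ refer to constants that depend on $r$ only. The value of $K$ may change from line to line.

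\subsection{Outline}

We treat three regimes.
\begin{itemize}
\item In Section~\ref{sec:one}, $q\ge r\Delta$ with $r>\eee/(\eee-1)$. The rule succeeds even when $n$ is exponentially large in $\Delta$ (Theorem~\ref{thm:one}).
\item In Section~\ref{sec:two}, $q\le r\Delta$ with $r<\eee/(\eee-1)$. The rule can be defeated with polynomially many vertices (Theorem~\ref{thm:two}). Together these two results give the sharp threshold (Corollary~\ref{cor}).
\item In Section~\ref{sec:three}, $q\ge r\Delta$ with any $r>1$, and $n\le q^{21/20}$. The rule succeeds (Theorem~\ref{thm:three}).
\end{itemize}
Section~\ref{sec:two} is independent of the other two, and Section~\ref{sec:three} uses only Section~\ref{one:prep}. Section~\ref{sec:concl} contains our conclusions. Appendix~\ref{appA} states the concentration inequality that we use, and Appendix~\ref{appB} proves two technical lemmas.

\section{First regime: large palettes and success}\label{sec:one}

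Section~\ref{one:prep} constructs the mimicking process, Section~\ref{one:mr} states the main result, and Section~\ref{one:pr} gives the proof.

\subsection{Preparations}\label{one:prep}

Let $r>1$ and $\Delta\le q/r$, and put $\tau=\log\frac{r}{r-1}$. Then $\ell_v\ge\eee^{-\tau}$ at all times, and
\[
\tau<1\quad\Longleftrightarrow\quad r>\frac{\eee}{\eee-1}.
\]
Fix $g\in(0,\frac12]$. In the \emph{stopped game} we end the play as soon as the current states of two distinct vertices satisfy $|\gamma_{uv}|>g$. By \eqref{eq:inter}, all edges of the stopped game are coloured. It therefore suffices to show that the stopping rule is unlikely to be triggered. We work with the stopped game throughout, and the constants $K$ do not depend on $g$.

\step{Step 1:}
When $uv$ arrives, a colour $c\in F_v$ is taken with probability $\rho(c)$, where
\begin{equation}\label{eq:rho}
\rho=\frac{X_u}{|F_u\cap F_v|}=\frac{Z_u}{q\ell_v(1+\gamma_{uv})},\qquad 0\le\rho\le\frac Kq .
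\end{equation}
Let $x_v$ be the function on $[q]$ that equals $1$ initially and is multiplied by $1-\rho$ at each such arrival. Then $1/K\le x_v\le1$. The \emph{mimicking process} and its centred version are
\[
W_v=\frac{X_v}{x_v},\qquad \xi_v=W_v-1 .
\]
Note that $X_v\le W_v\le KX_v$. With a prime denoting the value after the arrival,
\begin{equation}\label{eq:incr}
W_v'(c)-W_v(c)=W_v(c)\,\frac{\rho(c)-\mathbf 1\{uv\text{ gets colour }c\}}{1-\rho(c)} .
\end{equation}
This increment has mean zero given the past and the edge, and $\|W_v'-W_v\|_1\le K/q$.

\step{Step 2:}
Call a run \emph{$\delta$-regular} if all states of all vertices $u\neq v$ satisfy
\[
|\ip{W_u}{W_v}-1|\le\delta,\qquad |\ip{W_v}{1}-1|\le\delta .
\]
The following lemma is proved in Appendix~\ref{appB}.

\begin{lemma}\label{lem:reg}
Let $K/q\le\delta\le1$. For every adversary, the run of the stopped game is $\delta$-regular with probability at least $1-Kn^2q^2\exp(-\delta^2q/K)$.
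\end{lemma}

In a $\delta$-regular run, $|\ip{\xi_u}{\xi_v}|\le3\delta$ for $u\ne v$. Hence, for any states of distinct vertices $v_i$ and any real numbers $a_i$,
\begin{equation}\label{eq:lln}
\Big\|\sum_i a_i\xi_{v_i}\Big\|_2^2\le K\sum_i a_i^2+3\delta\Big(\sum_i|a_i|\Big)^2 .
\end{equation}
This is a deterministic statement, so the vertices, the states and the coefficients may depend on the whole run.

\step{Step 3:}
A \emph{mixture} is a convex combination $b=\sum_iw_iZ_{v_i}$ of states of distinct vertices. It is \emph{spread} if all $w_i\le q^{-1/2}$. Every mixture satisfies $0\le b\le\eee^\tau$ and $\ip b1=1$.

\begin{lemma}\label{lem:rep}
For every state of every vertex $v$, either $Z_v=W_v(1+O(q^{-1/2}))$, or there are a spread mixture $b$ and numbers $t,\lambda$ such that
\begin{equation}\label{eq:rep}
Z_v=W_v\exp\big(t-\lambda b+O(1/q)\big),\qquad 0\le t\le\tau,\qquad \frac t{1+g}\le\lambda\le\frac t{1-g}.
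\end{equation}
\end{lemma}

\begin{proof}
Let $v$ have degree $k\ge1$ and neighbours $u_0,\ldots,u_{k-1}$, in order of arrival. Evaluate $Z_{u_j}$ and $\gamma_j=\gamma_{u_jv}$ just before the edge $u_jv$ arrives, and put
\[
t=\sum_{j<k}\frac1{q-j},\qquad \lambda=\sum_{j<k}\frac1{(q-j)(1+\gamma_j)},\qquad b=\frac1\lambda\sum_{j<k}\frac{Z_{u_j}}{(q-j)(1+\gamma_j)} .
\]
Then $t\le-\log\ell_v=t+O(1/q)$, and $\log x_v=-\lambda b+O(1/q)$ by \eqref{eq:rho}. Since $Z_v=W_vx_v/\ell_v$, this gives \eqref{eq:rep}. The $u_j$ are distinct and the weights in $b$ are at most $K/k$. So $b$ is spread unless $k=O(\sqrt q)$, in which case $t,\lambda=O(q^{-1/2})$. For $k=0$ we have $Z_v=W_v$.
\end{proof}

\subsection{Main result: Theorem~\ref{thm:one}}\label{one:mr}

Above the threshold, the free sets of any two vertices intersect as if they were independent.

\begin{theorem}\label{thm:one}
For every $r>\eee/(\eee-1)$ and $g>0$ there is a $\theta>0$ with the following property. If $\Delta\le q/r$ and $\log n\le\theta q$, then against every adaptive adversary, with probability at least $1-\eee^{-\theta q}$, random greedy succeeds and
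\[
\left|\,|F_u\cap F_v|-\frac{|F_u||F_v|}q\,\right|\le g\,\frac{|F_u||F_v|}q
\]
at all times and for all $u\ne v$.
\end{theorem}

\begin{remark}
{\rm For $q\le2\Delta-2$ the exponential bound on $n$ has the right form, by the usual argument with stars (cf.\ \cite{BMN92,BSVW25}). The free set at the centre of a star with $\Delta-1$ leaves is uniform and has size at most $q/2$. Among $4^q$ such stars, with high probability two centres have disjoint free sets, and the adversary joins them.}
\end{remark}

\subsection{Proof of the main theorem}\label{one:pr}

From now on in this section, $\tau<1$.

\subsubsection{Confinement of mixtures}

An interval $[\alpha,\beta]$ is \emph{admissible} if $0\le\alpha\le1\le\beta\le\eee$. Let $\cI_h$ be the family of admissible intervals of length at most $h$. For a family $\cI$ of admissible intervals, we say that a run is \emph{$(\cI,\eps)$-confined} if for every spread mixture $b$ there is an $I\in\cI$ with $\|\dist(b,I)\|_1\le\eps$. Every run is $(\{[0,\eee]\},0)$-confined.

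\begin{lemma}\label{lem:sand}
Consider a $\delta$-regular run, and put $\eps'=K(\eps+\sqrt\delta+q^{-1/4})$ with $K$ large enough.
\begin{itemize}
\item[(i)] If the run is $(\{[\alpha,\beta]\},\eps)$-confined, then it is $(\{[\alpha',\beta']\},\eps')$-confined, where
\begin{equation}\label{eq:map}
\alpha'=\exp\Big(-\tau\Big(\frac\beta{1-g}-1\Big)\Big),\qquad \beta'=\exp\Big(\tau\Big(1-\frac\alpha{1+g}\Big)\Big).
\end{equation}
\item[(ii)] If the run is $(\cI_h,\eps)$-confined, then it is $(\cI_{h'},\eps')$-confined, where
\begin{equation}\label{eq:width}
h'=\eee^g\big(\eee^{\tau h/(1-g)}-1\big).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let the run be $(\cI,\eps)$-confined, and consider a state of a vertex $v$. In the first case of Lemma~\ref{lem:rep} put $a_v^-=a_v^+=1$. In the second case pick $[\alpha,\beta]\in\cI$ with $\|\dist(b,[\alpha,\beta])\|_1\le\eps$, and put
\[
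a_v^-=\eee^{t-\lambda\beta},\qquad a_v^+=\eee^{t-\lambda\alpha}.
\]
In both cases $0<a_v^-\le a_v^+\le\eee$. Since $0\le W_v\le K$ and the exponential is Lipschitz on bounded sets,
\[
a_v^-W_v-R_v\le Z_v\le a_v^+W_v+R_v
\]
for some $R_v\ge0$ with $\|R_v\|_1\le K(\eps+q^{-1/2})$.

Now let $\tilde b=\sum_iw_iZ_{v_i}$ be any spread mixture. By \eqref{eq:lln},
\[
\Big\|\sum_iw_ia_{v_i}^\pm\xi_{v_i}\Big\|_2\le K(q^{-1/4}+\sqrt\delta).
\]
Averaging the two-sided bound on $Z_{v_i}$, we obtain
\[
\|\dist(\tilde b,J)\|_1\le\tfrac12\eps',\qquad J=\Big[\sum_iw_ia_{v_i}^-,\ \sum_iw_ia_{v_i}^+\Big].
\]

In case (i), the bounds on $t$ and $\lambda$ in \eqref{eq:rep} give $\alpha'\le a_v^-\le a_v^+\le\beta'$, so that $J\subseteq[\alpha',\beta']$.

In case (ii), $\beta\ge1$ gives $a_v^-\le\eee^g$. Therefore $a_v^+-a_v^-=a_v^-(\eee^{\lambda(\beta-\alpha)}-1)\le h'$, and $J$ has length at most $h'$. Since $\ip{\tilde b}1=1$, Jensen's inequality gives $\dist(1,J)\le\eps'/2$. A translation by at most $\eps'/2$ thus makes $J$ admissible.
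\end{proof}

The two parts play different roles. Part (i) works from the worst case, but leaves an error that depends on $g$. Part (ii) works only for short intervals, but contracts them to a point. The reason is that the normalisations $1+\gamma_j$ do not depend on the colour.

\subsubsection{Proof of Theorem~\ref{thm:one}}

We may decrease $g$. Since $\tau<1$, there are $h_0,g_0\in(0,\frac12]$ such that \eqref{eq:width} gives $h'\le\frac{1+\tau}2h$ whenever $h\le h_0$ and $g\le g_0$.

\medskip\noindent
{\it Step I: reaching length $h_0$.} The map \eqref{eq:map} sends admissible intervals to admissible intervals and preserves inclusion. For $g=0$, its iterates started from $[0,\eee]$ therefore decrease to a fixed interval $[\alpha,1+x]$ with $x\ge0$. We have $\alpha=\eee^{-\tau x}$ and
\[
\log(1+x)=\tau(1-\eee^{-\tau x})\le1-\eee^{-x}.
\]
For $x>0$ this is impossible, because $\eee^{-x}<1/(1+x)$ implies $1-\eee^{-x}<\log(1+x)$ by integration. Hence the fixed interval is $\{1\}$, and some finite iterate has length less than $h_0$. By continuity, the same iterate has length less than $h_0$ for all small $g>0$. Fix such a $g\le g_0$.

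\medskip\noindent
{\it Step II: reaching any length.} Let $h>0$. Apply Lemma~\ref{lem:sand}(i) as often as Step I requires, and then apply Lemma~\ref{lem:sand}(ii) a bounded number of times. It follows that every $\delta$-regular run is $(\cI_h,\eps)$-confined with $\eps=C(\sqrt\delta+q^{-1/4})$, where $C$ depends on $r,g,h$ only. In particular, $\|b-1\|_1\le h+\eps$ for every spread mixture $b$.

\medskip\noindent
{\it Step III: closing the loop.} Put $\eta=h+\eps+\delta+q^{-1/2}$. By Lemma~\ref{lem:rep}, every state satisfies $\|Z_v-a_vW_v\|_1\le K\eta$ for a number $a_v\in[0,\eee]$, namely $a_v=1$ or $a_v=\eee^{t-\lambda}$. Taking the inner product with $1$ gives $|a_v-1|\le K\eta$, and so $\|Z_v-W_v\|_1\le K\eta$. By regularity,
\[
|\gamma_{uv}|\le K_1\eta\qquad\text{for all states of all }u\ne v,
\]
where $K_1$ depends on $r$ only. Choose $h=g/(2K_1)$, and then $\delta$ so small and $q$ so large that $K_1\eta\le g$. In a $\delta$-regular run the stopping rule is then never triggered.

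If $\theta$ is small, then $\log2\le\log n\le\theta q$ forces $q$ to be large, and the exceptional probability in Lemma~\ref{lem:reg} is at most $\eee^{-\theta q}$. The claim follows from \eqref{eq:inter}. \qed

\section{Second regime: small palettes and failure}\label{sec:two}

Section~\ref{two:prep} describes the adversary and its mimicking process, Section~\ref{two:mr} states the main results, and Section~\ref{two:pr} gives the proofs.

\subsection{Preparations}\label{two:prep}

Let $1<r<\eee/(\eee-1)$ and $\Delta\ge q/r$. In this section we fix $\tau>1$ and $\sigma\in(0,1)$ such that $1-\eee^{-\tau}+\sigma\le1/r$, and put
\[
d=\lfloor(1-\eee^{-\tau})q\rfloor,\qquad H_*=\log(4/\sigma),\qquad \kappa=\eee^{-\tau-H_*}.
\]
No degree will exceed $d+\lfloor\sigma q\rfloor\le\Delta$.

\medskip\noindent
{\it The urn.} Given weights $b\colon[q]\to(0,\infty)$, draw $d$ colours without replacement, each time with probability proportional to $b$ among the remaining colours. Let $\Phi(b)(c)$ be the probability that $c$ is not drawn. Then $\ip{\Phi(b)}1=1-d/q$.

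Split the palette into $C_1=\{1,\ldots,\lfloor q/2\rfloor\}$ and $C_2=[q]\setminus C_1$. A positive function $b$ is \emph{two-valued} if it is constant on each class, and its \emph{bias} is $H(b)=\log(b|_{C_1}/b|_{C_2})$. By symmetry, $\Phi$ maps two-valued functions to two-valued functions. The next lemma, proved in Appendix~\ref{appB}, is the source of the instability.

\begin{lemma}\label{lem:urn}
\begin{itemize}
\item[(i)] $\|\Phi(b)-\Phi(\tilde b)\|_\infty\le\|\log b-\log\tilde b\|_\infty$ for all weights $b,\tilde b$.
\item[(ii)] Let $\tau_1=(1+\tau)/2$. For $q$ large, every two-valued $b$ with $0<|H(b)|\le2H_*$ satisfies $-H(\Phi(b))/H(b)\ge\tau_1$.
\end{itemize}
\end{lemma}

\noindent
{\it The adversary.} A \emph{pool} is a set of vertices, each having exactly $d$ edges, all of them coloured. Its \emph{profile} is the average of $X_v$ over its vertices. Let $\eta>0$ be a small constant, to be fixed below. From a pool of $N$ vertices the adversary makes a new pool of $N'=\lfloor\eta N\rfloor$ fresh vertices, which are treated one after the other. For each fresh vertex $u$, the following is done $d$ times.
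\begin{itemize}
\item Among the vertices $v$ of the old pool that are not yet adjacent to $u$, pick one with probability proportional to $|F_u\cap F_v|$, and present the edge $uv$.
\end{itemize}
The adversary gives up if all these weights vanish, or if the chosen $v$ already has degree $d+\lfloor\sigma q\rfloor$. We call the whole procedure a \emph{generation}.

The weight $|F_u\cap F_v|$ cancels the normalisation in the colouring rule. Ignoring the degree restriction, the new edge gets colour $c$ with probability proportional to
\begin{equation}\label{eq:cancel}
X_u(c)\cdot\#\{v\text{ in the old pool, not adjacent to }u\colon c\in F_v\}.
\end{equation}

\noindent
{\it Mimicking process.} We replace the count in \eqref{eq:cancel} by its deterministic prediction. Given $b^*$, put
\[
b_0^*=b^*,\qquad b_{j+1}^*=b_j^*-\frac{1-\Phi(b_j^*)}N .
\]
In the mimicking process the $(j+1)$-th fresh vertex draws its colours from the urn with weights $b_j^*$, independently of all other vertices. The expected profile of the new pool is then
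\[
\Psi_N(b^*)=\frac1{N'}\sum_{j<N'}\Phi(b_j^*).
\]
We call $b^*$ \emph{moderate} if it is two-valued, $b^*\le1$, $\ip{b^*}1=1-d/q$ and $0<|H(b^*)|<H_*$. In that case $b^*\ge\kappa$. We always take $\eta\le\sigma\kappa/32$, so that $b_j^*\ge\kappa/2$ for all $j\le N'$.

\subsection{Main results: Theorem~\ref{thm:two} and Corollary~\ref{cor}}\label{two:mr}

\begin{theorem}\label{thm:two}
For every $r\in(1,\eee/(\eee-1))$ there are $A<\infty$ and $\theta>0$ with the following property. If $q$ is large, $\Delta\ge q/r$ and $n\ge q^A$, then there is an adaptive adversary that builds a bipartite graph in which, with probability at least $1-\eee^{-\theta q}$, some vertex has at least $\theta q$ uncoloured edges.
\end{theorem}

By fixing its random choices, the adversary can be made deterministic. Theorems~\ref{thm:one} and~\ref{thm:two} together give the threshold.

\begin{corollary}\label{cor}
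Suppose that $n\to\infty$, $\Delta/\log n\to\infty$, $\Delta\le n^{o(1)}$ and $q/\Delta\to r\in[1,\infty)$. Then the probability that random greedy succeeds against the best adaptive adversary tends to $1$ if $r>\eee/(\eee-1)$, and to $0$ if $r<\eee/(\eee-1)$.
\end{corollary}

\subsection{Proof of the main theorem}\label{two:pr}

\subsubsection{Growth of the bias in the mimicking process}

\begin{lemma}\label{lem:grow}
There are $\eta>0$ and $\tau_2>1$, depending on $r$ only, such that
\[
|H(\Psi_N(b^*))|\ge\tau_2|H(b^*)|
\]
for $q$ large, $N\ge q^3$ and all moderate $b^*$.
\end{lemma}

\begin{proof}
Put $H_j=H(b_j^*)$. The two values of $b_j^*$ lie in $[\kappa/2,1]$, so they differ by at most $|H_j|$. The two values of $\Phi(b_j^*)$ also differ by at most $|H_j|$, as is seen by applying Lemma~\ref{lem:urn}(i) to $b_j^*$ and the constant function equal to the geometric mean of its two values. The function
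\[
(x,\phi)\mapsto\log\Big(1-\frac{1-\phi}{Nx}\Big)
\]
has gradient $O(1/N)$ on $[\kappa/2,1]\times[0,1]$. Hence $|H_{j+1}-H_j|\le K|H_j|/N$, with $K$ independent of $\eta$, and so
\[
1-K\eta\le H_j/H_0\le\eee^{K\eta},\qquad j\le N'.
\]
Choose $\eta$ such that $\eee^{K\eta}\le2$ and $\tau_2=\tau_1(1-K\eta)>1$. By Lemma~\ref{lem:urn}(ii), all the functions $\Phi(b_j^*)$ favour the same class, each by a factor at least $\exp(\tau_2|H_0|)$. The same then holds for their average.
\end{proof}

From now on $\eta$ is fixed, and constants may depend on it.

\subsubsection{Coupling}

\begin{lemma}\label{lem:couple}
There is a $K_2\ge1$ such that the following holds for $q$ large. Consider a pool of $N\ge q^3$ vertices with profile $b$. Let $b^*$ be moderate, with $\|b-b^*\|_\infty\le\eps$ and $\eps+N^{-1/3}\le1/K_2$. Then, with conditional probability at least $1-N\eee^{-q/K_2}$, the generation is completed and the new profile $b'$ satisfies
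\[
\|b'-\Psi_N(b^*)\|_\infty\le K_2(\eps+N^{-1/3}).
\]
\end{lemma}

\begin{proof}
We analyse the generation without the degree restriction, and check at the end that this restriction is unlikely to matter. Let $X^{(j)}$ be the indicator of the free set of the $j$-th fresh vertex when it is finished, and let $b_j$ be the average of $X_v$ over the old pool at that moment, with $b_0=b$. Each colour used by a fresh vertex is removed from exactly one old vertex, so
\begin{equation}\label{eq:bj}
b_{j+1}=b_j-\frac{1-X^{(j+1)}}N .
\end{equation}
Put $e_j=\|b_j-b_j^*\|_\infty$. Let $J$ be the first $j$ with $e_j>\kappa/4$, or $J=N'$ if there is no such $j$.

\medskip\noindent
{\it Step I: one fresh vertex.} Let $j<J$, so that $b_j\ge\kappa/4$. While the $(j+1)$-th fresh vertex is treated, the count in \eqref{eq:cancel} is within $d$ of $Nb_j(c)$, and hence is at least $\kappa N/8$. In particular, the weights do not all vanish. Each draw can be coupled with the corresponding draw from the urn with weights $b_j$, so that the two differ with probability $O(q/N)$. Consequently,
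\[
\ee[X^{(j+1)}\mid\text{past}]=\Phi(b_j)+O(q^2/N)=\Phi(b_j^*)+O(e_j+N^{-1/3}),
\]
where we used Lemma~\ref{lem:urn}(i) and $N\ge q^3$.

\medskip\noindent
{\it Step II: all fresh vertices.} Apply \eqref{eq:freed} to each colour, with $B=1$, $V=N$ and $a=N^{2/3}$. Outside an event of probability $2q\exp(-N^{1/3}/4)$, we get
\begin{equation}\label{eq:sum}
\Big\|\sum_{i<j}\big(X^{(i+1)}-\Phi(b_i^*)\big)\Big\|_\infty\le K\sum_{i<j}e_i+KN^{2/3},\qquad j\le J .
\end{equation}
By \eqref{eq:bj}, this gives $e_j\le\eps+KN^{-1/3}+(K/N)\sum_{i<j}e_i$. Gronwall's inequality yields $e_j\le K(\eps+N^{-1/3})$ for $j\le J$. For $K_2$ large this is less than $\kappa/4$, so $J=N'$. Dividing \eqref{eq:sum} with $j=N'$ by $N'$ gives the bound on $b'$.

\medskip\noindent
{\it Step III: degrees.} Before $J$, the weights $|F_u\cap F_v|$ of the eligible vertices add up to at least $|F_u|\kappa N/8$. So a given old vertex is picked with probability at most $8/(\kappa N)$ each time. There are at most $\eta Nq$ picks, and these probabilities add up to at most $8\eta q/\kappa\le\sigma q/4$. By \eqref{eq:freed}, the vertex is picked more than $3\sigma q/4$ times with probability at most $2\eee^{-\sigma q/6}$. A union bound over the old pool completes the proof.
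\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:two}}

Put $L=\lceil\log(qH_*)/\log\tau_2\rceil=O(\log q)$. Let $N_0=q^{A_0}$, where the integer $A_0=A_0(r)$ is so large that
\[
N_{\min}:=(\eta/2)^LN_0\ge\big(q(2K_2)^L\big)^3 .
\]
In the first $L$ generations all pools then have size at least $N_{\min}\ge q^3$.

\medskip\noindent
{\it Step I: the first pool.} Present $4N_0$ disjoint stars with $d$ leaves each. The free sets of the centres are independent and uniform among the sets of size $q-d$. By the central limit theorem for the hypergeometric distribution, the event $|F\cap C_1|>|F\cap C_2|$ has probability $\frac12+o(1)$ for such a set $F$. The first pool consists of the first $N_0$ centres for which this event occurs.

Let $b^{(0)}$ be the conditional expectation of $\mathbf 1_F$ given this event. It is two-valued and has mean $1-d/q$. Since $|C_1|\le|C_2|$, its value on $C_1$ exceeds its value on $C_2$ by at least $1/q$, and so $H(b^{(0)})\ge1/q$. By \eqref{eq:freed}, outside an event of probability $\eee^{-q/K}$, there are enough centres and the profile of the pool is within $N_0^{-1/3}$ of $b^{(0)}$ in the supremum norm.

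\medskip\noindent
{\it Step II: amplification.} Define $N_{k+1}=\lfloor\eta N_k\rfloor$ and $b^{(k+1)}=\Psi_{N_k}(b^{(k)})$, up to the first index $m$ with $|H(b^{(m)})|\ge H_*$. This sequence is deterministic. By Lemma~\ref{lem:grow}, $b^{(k)}$ is moderate for $k<m$, and $m\le L$.

The adversary runs $m$ generations. By Lemma~\ref{lem:couple} and induction, outside an event of probability $\eee^{-q/K}$, all of them are completed and the profile of the $k$-th pool is within $(2K_2)^kN_{\min}^{-1/3}\le1/q$ of $b^{(k)}$. On one of the two classes $b^{(m)}\le\eee^{-H_*}=\sigma/4$. Hence the profile $b$ of the last pool satisfies $b\le\sigma/4+1/q$ on a deterministic set of at least $\lfloor q/2\rfloor$ colours.

\medskip\noindent
{\it Step III: the conflict.} The colouring rule is invariant under permutations of the palette. The adversary can therefore repeat the construction on new vertices, with the colours relabelled, and obtain a second pool of size $N_m$ whose profile $\tilde b$ is at most $\sigma/4+1/q$ on all but at most one of the remaining colours. Thus
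\[
\sum_c\min\{b(c),\tilde b(c)\}\le\tfrac14\sigma q+2 .
\]
Now join the two pools by any $\lfloor\sigma q\rfloor$-regular simple bipartite graph. Colour $c$ can be given to at most $N_m\min\{b(c),\tilde b(c)\}$ of the new edges. So at least $N_m\sigma q/2$ of them stay uncoloured, and some vertex has at least $\sigma q/2$ uncoloured edges.

Within each of the two constructions, edges join leaves to centres or join consecutive pools. The whole graph is therefore bipartite. It has at most $q^{A_0+2}$ vertices. \qed

\section{Third regime: dense graphs and success}\label{sec:three}

For $\tau>1$ the discrepancy at a single vertex can exceed that at its neighbours. We show that the \emph{total} discrepancy nevertheless grows only through small error terms. With few vertices, there is then too little of it to cause failure. Section~\ref{three:prep} sets up this estimate, Section~\ref{three:mr} states the main result, and Section~\ref{three:pr} gives the proof.

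\subsection{Preparations}\label{three:prep}

We return to the stopped game of Section~\ref{one:prep}, with any $r>1$ and with $g=\frac12$. Put
\[
y_v=x_v-\ell_v,\qquad G_v=\frac{W_vy_v}{\ell_v},\qquad\text{so that}\qquad Z_v=1+\xi_v+G_v .
\]
In sums over edges $uv$, the states of $u$ and $v$ are those just before the edge arrives. Define
\[
S_v=\frac1q\sum_{u\sim v}\xi_u,\qquad z_v=y_v+S_v,\qquad P=\sum_vW_v|z_v|,
\]
where the first sum runs over the current neighbours of $v$. Let $S_v^*$ be the pointwise maximum of $|S_v|$ over the states of $v$, and for an edge $uv$ put $E_{uv}=S_u^*+S_v^*+|\gamma_{uv}|$. All of $\xi_v,G_v,S_v,z_v$ are bounded by $K$.

The next lemma is an analytic version of a familiar fact about greedy matchings: a single disagreement moves along an alternating path without multiplying.

\begin{lemma}\label{lem:cons}
When $uv$ arrives, the new values $z_u',z_v'$ are determined before the colour is drawn. They satisfy
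\begin{equation}\label{eq:single}
|z_u'|\le|z_u|+\frac Kq\big(W_v|z_v|+E_{uv}\big),
\end{equation}
the same with $u$ and $v$ exchanged, and
\begin{equation}\label{eq:cons}
W_u|z_u'|+W_v|z_v'|\le W_u|z_u|+W_v|z_v|+\frac KqE_{uv}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is clear from the definitions. Put $\mu=1/(q\ell_u\ell_v)=O(1/q)$. By \eqref{eq:inter} and \eqref{eq:rho},
\[
x_u'-x_u=-\frac{\mu\,x_ux_vW_v}{1+\gamma_{uv}},\qquad \ell_u'-\ell_u=-\mu\,\ell_u\ell_v .
\]
Since $x_ux_v-\ell_u\ell_v=x_vy_u+\ell_uy_v$, it follows that
\[
y_u'-y_u=-\mu W_v(x_vy_u+\ell_uy_v)-\frac{\xi_v}q+O\Big(\frac{|\gamma_{uv}|}q\Big).
\]
For $v$ we use the \emph{same} decomposition of $x_ux_v-\ell_u\ell_v$. After passing from $y$ to $z$ we get
\begin{align*}
z_u'&=(1-\mu W_vx_v)z_u-\mu W_v\ell_uz_v+O(E_{uv}/q),\\
z_v'&=(1-\mu W_u\ell_u)z_v-\mu W_ux_vz_u+O(E_{uv}/q).
\end{align*}
The factors in brackets lie in $[0,1]$, which gives \eqref{eq:single} for both endpoints. To get \eqref{eq:cons}, take absolute values, multiply the two lines by $W_u$ and $W_v$ respectively, and add. The terms containing $\mu$ cancel.
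\end{proof}

\subsection{Main result: Theorem~\ref{thm:three}}\label{three:mr}

\begin{theorem}\label{thm:three}
Let $r>1$ and let $q$ be large. If $\Delta\le q/r$ and $n\le q^{21/20}$, then against every adaptive adversary, with probability at least $1-\exp(-q^{0.03})$, random greedy succeeds and $|\gamma_{uv}|\le q^{-1/10}$ at all times and for all $u\ne v$.
\end{theorem}

\subsection{Proof of the main theorem}\label{three:pr}

By adding isolated vertices we may take $n=\lfloor q^{21/20}\rfloor$. Put $\eps=q^{-0.24}$ and $\delta=\eps^2$.

\medskip\noindent
{\it Step I: the good event.} Let $M$ be the running sum, over the edges $uv$, of
\[
|z_u'|(W_u'-W_u)+|z_v'|(W_v'-W_v).
\]
By \eqref{eq:incr} and Lemma~\ref{lem:cons}, $M(c)$ is a martingale for each colour $c$. Its increments are bounded by $K$ and have conditional variance at most $K/q$, and there are at most $nq$ edges. By \eqref{eq:freed} and Lemma~\ref{lem:reg}, with probability at least $1-\exp(-q^{0.03})$, the run is $\delta$-regular and $|M|\le n\eps$ at all times and for all colours. The rest of the proof is deterministic on this event.

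We show by induction on the number of edges that
\begin{equation}\label{eq:boot}
\|G_v\|_2\le\sqrt\eps\qquad\text{for all states of all }v .
\end{equation}
Initially $G_v=0$. For the induction step, truncate the run after some edge, and assume \eqref{eq:boot} for the states that occur before this edge. All sums and maxima below refer to the truncated run.

\medskip\noindent
{\it Step II: averaging over neighbours.} Fix $v$, and divide its edges into consecutive groups of $w=\lceil\sqrt q\,\rceil$ edges, the last group possibly being smaller. There are at most $2q/w$ groups. By \eqref{eq:lln}, any sum $\sum\pm\xi_u$ over one group has $\|\cdot\|_2$-norm at most $Kw\eps$. Now $S_v^*$ is at most $Kw/q$ plus the sum over the groups of $q^{-1}|\sum\xi_u|$. Hence
\begin{equation}\label{eq:Sstar}
\|S_v^*\|_2\le K\eps .
\end{equation}
Next let $\phi_v$ be either $G_v$ or $Z_v-1$. This function is bounded by $K$, and each edge at $v$ changes it by at most $K/q$ in $\|\cdot\|_1$. Replacing it by its value at the start of the group changes each $\ip{\xi_u}{\phi_v}$ by at most $Kw/q\le K\eps$. Choosing the signs in each group suitably and using the Cauchy--Schwarz inequality, we find
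\begin{equation}\label{eq:cross}
\frac1q\sum_{u\sim v}|\ip{\xi_u}{\phi_v}|\le K\eps .
\end{equation}

\medskip\noindent
{\it Step III: the total discrepancy.} Put $\cE_v=q^{-1}\sum_{u\sim v}E_{uv}$ and $\cE=\sum_v\cE_v$. For an edge $uv$, expand $\gamma_{uv}=\ip{\xi_u+G_u}{\xi_v+G_v}$. We have $|\ip{\xi_u}{\xi_v}|\le3\delta$, and $|\ip{G_u}{G_v}|\le\eps$ by the induction hypothesis. The mixed terms are summed with the help of \eqref{eq:cross}. Together with \eqref{eq:Sstar} this gives $\|\cE\|_2\le Kn\eps$.

By \eqref{eq:cons}, $P\le M+K\cE$ at all times. So the pointwise maximum $P^*$ of $P$ over time satisfies
\begin{equation}\label{eq:P}
\|P^*+\cE\|_2\le Kn\eps .
\end{equation}

\medskip\noindent
{\it Step IV: maxima at different times.} Let $D$ be the sum over $v$ of the pointwise maximum of $W_v|z_v|$ over the states of $v$. To bound $D$, cut the run into epochs of $\lfloor\zeta q^2\rfloor$ edges, the last one possibly shorter, where $\zeta>0$ is a small constant.

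Fix an epoch and a colour. Let $a_v$ be the value of $W_v|z_v|$ at the start of the epoch, let $m_v$ be its maximum during the epoch, and put $m=\sum_vm_v$. Recall that $X_v\le W_v\le KX_v$ and that $X_v$ is non-increasing. Hence \eqref{eq:single} gives
\[
m_v\le K_3\Big(a_v+\cE_v+\frac1q\sum_{u\colon uv\text{ in the epoch}}m_u\Big)\le K_3\Big(a_v+\cE_v+\frac mq\Big),
\]
where $K_3$ does not depend on $\zeta$, and the second inequality uses that the graph is simple. Let $k_u\le q$ be the number of edges at $u$ in the epoch, so that $\sum_uk_u\le2\zeta q^2$. Sum the first inequality over $v$ and insert the second:
\[
m\le K_3(P^*+\cE)+\frac{K_3}q\sum_uk_um_u\le(K_3+K_3^2)(P^*+\cE)+2\zeta K_3^2m .
\]
With $\zeta=1/(4K_3^2)$ we get $m\le K(P^*+\cE)$. There are at most $Kn/q$ epochs, and so \eqref{eq:P} yields
\begin{equation}\label{eq:D}
\|D\|_2\le Kn^2\eps/q .
\end{equation}

\medskip\noindent
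{\it Step V: a single vertex.} By \eqref{eq:single}, every state of $v$ satisfies $|z_v|\le K(D/q+\cE_v)$. To bound $\cE_v$, note that
\[
|\gamma_{uv}|\le|\ip{\xi_u}{Z_v-1}|+K\|G_u\|_1,\qquad |G_u|\le K(W_u|z_u|+S_u^*).
\]
Summing over the distinct neighbours $u$ of $v$ and using \eqref{eq:Sstar} and \eqref{eq:cross}, we obtain $\|\cE_v\|_2\le K(\eps+\|D\|_1/q)$. By \eqref{eq:Sstar} and \eqref{eq:D}, every state of the truncated run therefore satisfies
\[
\|G_v\|_2\le K\big(\|z_v\|_2+\|S_v^*\|_2\big)\le K(n/q)^2\eps\le Kq^{-0.14}.
\]
For $q$ large this is less than $\sqrt\eps=q^{-0.12}$, which completes the induction.

Finally, \eqref{eq:boot} gives $|\gamma_{uv}|\le3\delta+K\sqrt\eps\le q^{-1/10}$ for all states of all $u\ne v$. In particular, the stopping rule is never triggered. \qed

\section{Conclusions}\label{sec:concl}

We have located the threshold of random greedy edge colouring against adaptive adversaries. When $q/\Delta$ is fixed in $(1,\eee/(\eee-1))$, the adversary needs more than $\Delta^{21/20}$ vertices to win, and polynomially many are enough. When $q/\Delta$ is fixed in $(\eee/(\eee-1),2)$, exponentially many vertices are necessary and sufficient. We close with the limits of these results.
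\begin{itemize}
\item We do not treat $q/\Delta\to\eee/(\eee-1)$. It would be interesting to find the width of the critical window in terms of $\Delta$ and $n$.
\item The exponents $21/20$ in Theorem~\ref{thm:three} and $A$ in Theorem~\ref{thm:two} have not been optimised. We do not know the threshold when $\Delta=n^a$ for a general fixed $a\in(0,1)$.
\item Theorems~\ref{thm:one} and~\ref{thm:three} apply in particular to oblivious adversaries. The proof of Theorem~\ref{thm:two} relies on adaptivity, and we make no claim about the best constant in the oblivious case.
\end{itemize}

\appendix

\section{Preliminaries: Freedman's inequality}\label{appA}

Let $(D_i)$ be martingale differences with $|D_i|\le B$, whose conditional variances add up to at most $V$ almost surely. Then, for every $a>0$ (see \cite{F75}),
\begin{equation}\label{eq:freed}
\mathbb P\Big(\max_k\Big|\sum_{i\le k}D_i\Big|\ge a\Big)\le2\exp\Big(-\frac{a^2}{2V+2Ba}\Big).
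\end{equation}

\section{Proof of two lemmas of Sections~\ref{sec:one} and~\ref{sec:two}}\label{appB}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Fix $u\ne v$ and degrees $j,k<q$. Let $U$ be the process $W_u$, frozen once $u$ has degree $j$, and let $Y$ be $W_v$, frozen once $v$ has degree $k$. Initially $\ip UY=1$. When an edge arrives, $\ip UY$ changes by
\[
\ip{U'-U}{Y}+\ip{U}{Y'-Y}+\ip{U'-U}{Y'-Y}.
\]
By \eqref{eq:incr}, the sum of the first two terms has mean zero given the past and the edge, and is bounded by $K/q$. It vanishes unless the edge contains $u$ or $v$, which happens at most $2q$ times. The third term vanishes unless the edge is $uv$, which happens at most once, and it is then at most $K/q\le\delta/2$ in absolute value.

Apply \eqref{eq:freed} with $B=K/q$, $V=K/q$ and $a=\delta/2$. The final value of $\ip UY$ is within $\delta$ of $1$, except with probability $2\exp(-\delta^2q/K)$. The same argument applies with $U$ replaced by the constant $1$. A union bound over $u,v,j,k$ gives the claim.
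\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:urn}]
We use the classical representation of the urn by exponential clocks. Give each colour $c$ an independent exponential clock of rate $b(c)$, and draw the colours in the order in which the clocks ring. If $T_c$ is the time of the $d$-th ring among the colours other than $c$, then
\[
\Phi(b)(c)=\ee\,\eee^{-b(c)T_c}.
\]

(i) Build the clocks for $b$ and $\tilde b$ from the same standard exponentials. The two values of $\log(b(c)T_c)$ then differ by at most $2\|\log b-\log\tilde b\|_\infty$. The function $x\mapsto\exp(-\eee^x)$ is Lipschitz with constant $1/\eee<1/2$.

(ii) Put $s=|H(b)|/2$ and $a=\tanh s$. Since $\Phi$ is invariant under scaling, we may assume that the two values of $b$ are $1+a$ and $1-a$. Take colours $c,c'$ with $b(c)=1+a$ and $b(c')=1-a$. Then $T_{c'}$ is stochastically smaller than $T_c$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
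\frac{\Phi(b)(c')}{\Phi(b)(c)}\ge\frac{\ee\,\eee^{-(1-a)T_c}}{\ee\,\eee^{-(1+a)T_c}}=\widehat\ee\,\eee^{2aT_c}\ge\exp\big(2a\,\widehat\ee\,T_c\big),
\end{equation}
where $\widehat\ee$ refers to the law with density proportional to $\eee^{-(1+a)T_c}$.

The number of colours other than $c$ whose clock has not rung by time $t$ has mean $q\eee^{-t}\cosh(at)+O(1)$ and variance at most $q$. Let $t_*$ solve
\[
f(t_*)=\tau,\qquad f(t)=t-\log\cosh(at).
\]
Since $1-a\le f'\le1$ and $a\le\tanh H_*$, the solution is unique and lies in $[\tau,K]$. By Chebyshev's inequality, $T_c-t_*\to0$ in probability as $q\to\infty$, uniformly in $a$. The density of the tilted law is therefore bounded by $K$, and $\widehat\ee\,T_c\ge(1-o(1))t_*$, again uniformly in $a$.

It remains to show that $2at_*\ge\tau|H(b)|$, that is, $f(\tau s/a)\le\tau$. By convexity and $\tau>1$ we have $\log\cosh(\tau s)\ge\tau\log\cosh s$. Hence
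\[
f(\tau s/a)=\tau s\coth s-\log\cosh(\tau s)\le\tau\,(s\coth s-\log\cosh s).
\]
The expression in the last brackets tends to $1$ as $s\downarrow0$, and its derivative is $(\tanh s-s)/\sinh^2s\le0$. So it is at most $1$. The logarithm of the left-hand side of \eqref{eq:jensen} is thus at least $(1-o(1))\tau|H(b)|\ge\tau_1|H(b)|$.
\end{proof}

\end{document}
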